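# The Window of Delay Strengths for Parametric Autoresonance at Finite Amplitude

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a softening Duffing oscillator with a chirped parametric drive and delayed position feedback. A small-amplitude analysis has suggested that autoresonance is sustained when the delay strength exceeds a critical value. We treat the delay equation itself, with error bounds, for weak damping, drive and feedback and at every amplitude inside the potential well. For delays shorter than half the linear period, we prove that slowly swept autoresonance is stable in a window of delay strengths lying entirely *below* that value. Both edges are given by elliptic functions. The upper edge decreases strictly with amplitude, and the window closes before the separatrix is reached. This determines the largest amplitude that can be reached stably, the optimal delay strength and the weakest sufficient drive. The earlier critical value marks the onset of self-excitation.

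## I. Introduction

A nonlinear oscillator driven at a slowly varying frequency can lock its phase to the drive and adjust its amplitude so as to stay resonant. This is autoresonance [1]. It allows a weak force to produce a large oscillation, provided that the lock is stable throughout the sweep.

The parametric version was introduced by Khain and Meerson [2], and its capture stage was analyzed by Kiselev and Glebov [3]. Sultanov [4] proved that the growing solution of the small-amplitude slow flow is asymptotically stable when the damping is positive and below the parametric threshold. He also treated strongly nonlinear systems with decaying chirped forcing [5]. Glebov, Kiselev and Tarkhanov [6] estimated the amplitude at which damping ends externally driven autoresonance. None of these works includes a delay.

Roy, Coccolo and Sanjuán [7] added a feedback term $kx(t-\bar\beta)$. From a small-amplitude slow flow they obtained

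$$k_{th}=\frac{\gamma\omega}{\sin(\omega\bar\beta)},\tag{1}$$

and concluded that autoresonance is sustained for $k>k_{th}$ and decays for $k<k_{th}$. Large oscillations of delayed Duffing equations have been analyzed rigorously [8], but without a chirp.

Here we replace Eq. (1) by two amplitude-dependent thresholds. Between them, we prove that the delay equation carries a small oscillation to a prescribed finite amplitude while it stays locked. Below the lower threshold that amplitude cannot be reached in resonance. Above the upper one the lock is repelling wherever it exists near that amplitude. The upper threshold is smaller than $k_{th}$, so the stability conclusion of Ref. [7] has to be reversed.

At zero amplitude our window is what one obtains formally by inserting an effective damping into Ref. [4]. The reduction to a pendulum and the use of its phase area are classical for ordinary differential equations [9,10], and averaging for delay equations goes back at least to Hale [11]. The new results are the finite-amplitude window, the convexity theorem that fixes its shape, the resulting optimal design, and estimates for the delay equation that connect small and finite amplitudes.

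Section II derives the slow flow, the stability law and the thresholds. Section III gives their explicit consequences and compares them with Ref. [7]. Section IV concludes. All results are analytical.

## II. The model

We consider the equation of Ref. [7],

$$\frac{d^2x}{dt^2}+\gamma\frac{dx}{dt}+\omega_0^2(1+h\cos\nu)x-\alpha x^3+kx(t-\bar\beta)=0,\qquad \frac{d\nu}{dt}=2\omega-2\mu t,$$

with $\gamma,h,\alpha,\mu,\bar\beta>0$ and $\nu(0)=0$. Put $\tau=\omega_0t$ and measure $x$ in units of $\omega_0/\sqrt\alpha$. With a dot for $d/d\tau$,

$$\ddot x+x-x^3=-\epsilon\,[\Gamma\dot x+\eta x\cos\nu+gx(\tau-\beta)],\qquad \dot\nu=2\Omega_d,\quad\dot\Omega_d=-\zeta .\tag{2}$$

Here $\epsilon\Gamma=\gamma/\omega_0$, $\epsilon\eta=h$, $\epsilon g=k/\omega_0^2$, $\beta=\omega_0\bar\beta$ and $\zeta=\mu/\omega_0^2$. We fix $\Gamma,\eta,g,\beta$ and take $\epsilon$ small, with $\zeta=O(\epsilon)$. The cubic term is not assumed small.

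For $\epsilon=0$ the orbits in the well are $x=X(I,\theta)$ with $\dot\theta=\Omega(I)$, where

$$X=\sqrt2\,\kappa\lambda\,\mathrm{cd}\!\left(\frac{2K\theta}{\pi},\kappa\right),\qquad \Omega=\frac{\pi\lambda}{2K},\qquad I=\frac{4\lambda^3}{3\pi}\left[(1+\kappa^2)\mathcal E-(1-\kappa^2)K\right].\tag{3}$$

Here $\lambda=(1+\kappa^2)^{-1/2}$, and $K,\mathcal E$ are the complete elliptic integrals of modulus $\kappa$. The action $I$ increases from $0$ to the separatrix value $I_s=2\sqrt2/(3\pi)$.

A prime denotes $d/dI$, and $\langle\cdot\rangle$ is the mean over $\theta$. We have $\Omega'<0$, $\Omega=1-\frac34I+O(I^2)$ and $I=\Omega\langle X_\theta^2\rangle$. The function $X$ is even in $\theta$ and has only odd harmonics. The ratio $X/\sqrt I$ is analytic down to $I=0$, where it equals $\sqrt2\cos\theta$. Since $(\theta,I)$ are canonical, $\partial I/\partial\dot x=X_\theta$ and $\partial\theta/\partial\dot x=-X_I$.

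Fix $I_m<I_s$, larger than all actions of interest. We consider solutions with $0<I(0)<I_m$ whose continuous history satisfies $|x|\le M\sqrt{I(0)}$ on $[-\beta,0]$, for a fixed $M$. We follow them while $I\le I_m$. Constants denoted by $C$, and those in $O(\cdot)$, do not depend on $\epsilon$ or on time.

### A. Slow flow and amplitude equation

Let $F=-\Gamma\Omega X_\theta-\eta X\cos\nu-gx(\tau-\beta)$. Equation (2) is equivalent to

$$\dot I=\epsilon FX_\theta,\qquad\dot\theta=\Omega-\epsilon FX_I .$$

Enlarge $M$ so that $|X|\le M\sqrt I$. As long as $|x(\tau-\beta)|\le2M\sqrt{I(\tau)}$, we have $\dot I=O(\epsilon I)$ and $\dot\theta=\Omega+O(\epsilon)$. Then $I$ changes by a factor $1+O(\epsilon)$ over one delay. This improves the assumed bound to $M(1+O(\epsilon))\sqrt{I(\tau)}$, so the bound persists. Hence, for $\tau\ge\beta$,

$$x(\tau-\beta)=X(I,\theta-\beta\Omega)+O(\epsilon\sqrt I).$$

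Let $F_0$ be $F$ with this replacement, and put $a=F_0X_\theta/I$ and $b=-F_0X_I$. Then

$$\frac{d\ln I}{d\tau}=\epsilon a+O(\epsilon^2),\qquad\dot\theta=\Omega+\epsilon b+O(\epsilon^2).$$

Both $a$ and $b$ are analytic for $0\le I\le I_m$. They contain only harmonics $e^{i(n\theta+l\nu)}$ with $n$ even and $|l|\le1$.

In the *resonance zone* $|\Omega-\Omega_d|\le\Omega/4$, every harmonic with $n\ne-2l$ has $|n\Omega+2l\Omega_d|\ge\frac32\Omega$. Let $\mathcal L$ divide these harmonics by $i(n\Omega+2l\Omega_d)$ and discard the others. The functions $u_1=\mathcal La$ and $u_2=\mathcal L(b+I\Omega'u_1)$ are then smooth, with bounded derivatives.

Replace $\ln I$ by $\ln I-\epsilon u_1$ and $\theta$ by $\theta-\epsilon u_2$. Because $\dot I$, $\dot\theta-\Omega$ and $\dot\Omega_d$ are $O(\epsilon)$, this removes the nonresonant harmonics with error $O(\epsilon^2)$. We keep the same letters for the new variables and put $\phi=2\theta-\nu$. Collecting the harmonics with $n=-2l$ gives the following.

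**Lemma 1.** *For $\tau\ge\beta$, while a solution is in the resonance zone,*

$$\dot I=\epsilon\,[P\sin\phi-D]+O(\epsilon^2I),\qquad\dot\phi=2(\Omega-\Omega_d)+\epsilon\,[B+P'\cos\phi]+O(\epsilon^2),\tag{4}$$

*where*

$$P=\eta\langle X^2\cos2\theta\rangle,\qquad D=\Gamma I-gS,$$

$$S=-\langle X(I,\theta-\beta\Omega)X_\theta\rangle,\qquad B=2g\langle X(I,\theta-\beta\Omega)X_I\rangle .$$

Thus $P$ is the largest rate at which the drive can supply action, and $D$ is the net loss rate. Both have closed forms. The Fourier series of $\mathrm{sn}^2$ [12] gives $P$.

For $S$, average the addition formula $\kappa^2\,\mathrm{sn}\,u\;\mathrm{sn}\,s\;\mathrm{sn}(u+s)=Z(u)+Z(s)-Z(u+s)$ over $u$, where $Z$ is Jacobi's zeta function [12]. The autocorrelation of a free orbit at lag $\beta$ is then $2\lambda^2Z(\lambda\beta)/\mathrm{sn}(\lambda\beta)$, and its $\beta$-derivative is $-\Omega S$. With $K_c=K(\sqrt{1-\kappa^2})$,

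$$P=\frac{4\eta\,\Omega^2}{\sinh(\pi K_c/K)},\qquad S=-\frac{2\lambda^2}{\Omega}\frac{\partial}{\partial\beta}\frac{Z(\lambda\beta)}{\mathrm{sn}(\lambda\beta)} .\tag{5}$$

In particular, $P>0$ on $(0,I_s)$ and $P\to0$ as $I\to I_s$. The ratios $p=P/I$ and $d=D/I$ are analytic at $I=0$, with values

$$p_0=\eta/2,\qquad d_0=\Gamma-g\sin\beta .$$

Also $B(0)=g\cos\beta$.

To describe small amplitudes, put $I=\epsilon N$, $\tau_1=\epsilon\tau$, $\zeta=m\epsilon^2$ and $\Omega_d=1+\frac\epsilon2(g\cos\beta-\Delta)$. For bounded $N$ and $\tau_1$, Eq. (4) becomes, with error $O(\epsilon)$,

$$\frac{d\ln N}{d\tau_1}=p_0\sin\phi-d_0,\qquad\frac{d\phi}{d\tau_1}=\Delta-\tfrac32N+p_0\cos\phi,\qquad\Delta=\Delta_0+2m\tau_1 .\tag{6}$$

This is the slow flow of Ref. [7]. In the variable $z=\sqrt N e^{i\phi/2}$ it reads

$$2\frac{dz}{d\tau_1}=\left[-d_0+i\left(\Delta-\tfrac32|z|^2\right)\right]z+ip_0\bar z ,$$

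a planar flow with constant divergence $-d_0$.

### B. Stability of the phase lock

Define the resonant action $I_r(\tau)$ by $\Omega(I_r)=\Omega_d$, and set

$$\sigma=\frac{\zeta}{\epsilon I_r|\Omega'(I_r)|},\qquad\delta=\sqrt{\frac{\epsilon}{I_r}},\qquad I=I_r(1+\delta\rho).$$

Then $\dot I_r=\epsilon\sigma I_r$, $\dot\delta=-\epsilon\sigma\delta/2$ and $\dot\sigma=-\epsilon\sigma^2(1+I_r\Omega''/\Omega')$. Expanding Eq. (4) for bounded $\rho$ and small $\delta$, with all coefficients evaluated at $I_r$, gives

$$(\dot\phi,\dot\rho)=\frac\epsilon\delta\,(\mathcal H_\rho,-\mathcal H_\phi)+\epsilon\mathbf V+O(\epsilon\delta),\tag{7}$$

where

$$\mathcal H=\Omega'\rho^2+p\cos\phi+(d+\sigma)\phi,$$

$$\mathbf V=\Big(I_r\Omega''\rho^2+B+P'\cos\phi,\;\;\rho\,\big[P'\sin\phi-D'-\tfrac\sigma2\big]\Big).$$

The remainder is uniform as $I_r\to0$, because $\epsilon=\delta^2I_r$. The drive terms cancel in the divergence:

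$$\operatorname{div}\mathbf V=-(D'+\sigma/2).\tag{8}$$

The pendulum $\mathcal H$ has a region of closed orbits, which we call the *eye*, exactly when

$$|d+\sigma|<p .\tag{9}$$

Its center is $\rho=0$, $\phi=\arcsin[(d+\sigma)/p]$, modulo $2\pi$.

Suppose instead that $|d+\sigma|$ exceeds $p$ by a fixed margin on an interval of positive actions. By Eq. (4), $d(I-I_r)/d\tau$ then has a fixed sign and size of order $\epsilon$ whenever $|I-I_r|$ is below a small constant. Sweeping the interval takes a time at least of order $1/\epsilon$. So $|I-I_r|$ reaches a size independent of $\epsilon$, and no solution stays locked.

Now let $y=(I_r,\sigma)$ stay in a compact set $\mathcal Y\subset[0,I_m)\times[0,\infty)$ on which Eq. (9) holds. Let $j(\phi,\rho;y)$ be the area enclosed by the pendulum orbit through $(\phi,\rho)$, and let $j_s(y)$ be the area of the eye. Fix a margin $\vartheta>0$.

On the compact set $j\le j_s-\vartheta$, both $j$ and the pendulum period $\Pi$ are smooth. This includes the center, which is nondegenerate. Equation (7) gives

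$$\frac{dj}{d\tau}=\epsilon w+O(\epsilon\delta),\qquad w=\nabla j\cdot\mathbf V+j_y\cdot\frac{\dot y}{\epsilon}.$$

The time average over a pendulum orbit is integration against $dl/|\nabla j|$, where $dl$ is arc length. By the divergence theorem and Eq. (8), the first term of $w$ averages to $-(D'+\sigma/2)j$. The second averages to zero, as one sees by differentiating $\mathrm{area}\{j\le j_0\}=j_0$ with respect to $y$. Hence the mean of $w$ is $\bar w=-(D'+\sigma/2)j$.

Let $\Phi_s$ be the pendulum flow and define the smooth function

$$\chi=\frac1\Pi\int_0^\Pi s\,(w-\bar w)\circ\Phi_s\,ds .$$

Integration by parts shows that its derivative along $\Phi_s$ is $w-\bar w$. Therefore $\tilde j=j-\delta\chi$ obeys

$$\frac{d\tilde j}{d\tau}=-\epsilon(D'+\sigma/2)\tilde j+O(\epsilon\delta).$$

The area of the same orbit in the $(\phi,I)$ plane is $J=\sqrt{\epsilon I_r}\,j=\epsilon j/\delta$. Multiplying by $\epsilon/\delta$ cancels the term $\sigma/2$, and we obtain our stability law.

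**Theorem 1.** *There are $C$ and $\delta_0$ such that, while $\tau\ge\beta$, $y\in\mathcal Y$, $\delta\le\delta_0$ and $j\le j_s-\vartheta$, the quantity $\tilde J=J-\epsilon\chi$ satisfies*

$$|\tilde J-J|\le C\epsilon,\qquad\left|\frac{d\tilde J}{d\tau}+\epsilon D'(I_r)\,\tilde J\right|\le C\epsilon^2 .\tag{10}$$

The existence of the lock therefore depends on $D$, but its stability depends on $D'$. Variation of constants in Eq. (10) gives three consequences.

**Attraction.** If $D'\ge c>0$, then

$$J(\tau)\le J(\tau_0)\,e^{-c\epsilon(\tau-\tau_0)}+C\epsilon .\tag{11}$$

Since $I_r$ increases, $j(\tau)\le j(\tau_0)+C\delta(\tau_0)$. A solution with $j(\tau_0)\le\min_{\mathcal Y}j_s-2\vartheta$ and small $\delta(\tau_0)$ thus stays in the eye while $y\in\mathcal Y$, however slow the sweep.

**Repulsion.** If $D'\le-c<0$ and $J(\tau_0)\ge C\epsilon$, then

$$J(\tau)\ge\big[J(\tau_0)-C\epsilon\big]\,e^{c\epsilon(\tau-\tau_0)} .\tag{12}$$

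Every solution with $J(\tau_0)\ge2C\epsilon$ leaves the region $j\le j_s-\vartheta$ within a time $O(\epsilon^{-1}\ln\epsilon^{-1})$, unless the sweep ends first. At finite amplitude, a phase offset of order $\epsilon^{1/4}$ suffices.

**Fast sweeps.** If $\zeta/\epsilon$ is fixed, then on a compact interval of positive actions

$$J(\tau)=J(\tau_0)\exp\left[-\frac\epsilon\zeta\int_{I_r(\tau_0)}^{I_r(\tau)}D'|\Omega'|\,dI\right]+O(\epsilon).\tag{13}$$

A fast sweep can therefore carry a locked solution across a repelling interval, provided this area stays below that of the eye by a fixed fraction.

### C. The critical delay strengths

Since $D'=\Gamma-gS'$, we need to know how $S'$ varies with amplitude.

Let $X^\beta(I,\theta)=X(I,\theta+\beta\Omega)$ be the position after free motion for a time $\beta$. A shift of $\theta$ and an integration by parts give $S=\langle X^\beta X_\theta\rangle$. Differentiating and integrating by parts again,

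$$S'=\langle X^\beta_IX_\theta-X^\beta_\theta X_I\rangle=\left\langle\frac{\partial X^\beta}{\partial\dot x}\right\rangle=\langle G(\tau+\beta,\tau)\rangle .\tag{14}$$

Here $G(\cdot,s)$ solves the variational equation $\ddot\xi=W\xi$, $W=3x^2-1$, with $\xi(s)=0$ and $\dot\xi(s)=1$.

At $I=0$ we have $W=-1$. As $I\to I_s$, the orbit spends a fraction of time tending to one near the saddles, where $W=2$, and $G(\tau+\beta,\tau)$ stays bounded. Hence

$$S'(0)=\sin\beta,\qquad S'(I_s^-)=\frac{\sinh(\sqrt2\beta)}{\sqrt2}.\tag{15}$$

**Lemma 2.** *If $0<\beta<\pi$, then $S''>0$ on $(0,I_s)$.*

*Proof.* Label the free orbits by their energy $E$, with $x(0)=0<\dot x(0)$. The period satisfies $T>2\pi$ and $T_E>0$. The coefficient $W$ is even, has period $T/2$ and increases on $[0,T/4]$.

Put $\ell=\beta/2<\pi/2$ and $R(c,E)=G(c+\ell,c-\ell)$. Let $f_\pm(s)$ and $q_\pm(s)$ solve $\ddot\xi=W(c\pm s)\xi$ with initial data $(1,0)$ and $(0,1)$, respectively. Since $W\ge-1$, Sturm comparison shows that they are nonnegative on $[0,\ell]$. It also gives $G(s_2,s_1)>0$ for $0<s_2-s_1<\pi$.

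Write $G(s_2,s_1)=q(s_2)f(s_1)-f(s_2)q(s_1)$, where $f(c\pm s)=f_\pm(s)$ and $q(c\pm s)=\pm q_\pm(s)$. Shifting both endpoints with $f,q$ held fixed gives, at $s=\ell$,

$$R=q_+f_-+f_+q_-,\qquad R_c=\dot q_+f_-+\dot f_+q_--q_+\dot f_--f_+\dot q_- .$$

Thus $R$ is even in $c$ and has period $T/2$. By Eq. (14), $S'=(4/T)\int_0^{T/4}R\,dc$, so

$$\frac{dS'}{dE}=\frac4T\int_0^{T/4}R_E\,dc+\frac{T_E}{T}\big[R(T/4,E)-S'\big].\tag{16}$$

We show that the second term is nonnegative and the first is positive.

The expression for $R_c$ vanishes at $s=0$. Differentiating it in $s$ and integrating back gives

$$R_c=\int_0^\ell\big[W(c+s)-W(c-s)\big](q_+f_-+f_+q_-)\,ds .$$

For $c,s\in[0,T/4]$, the point $c+s$ is at least as far as $c-s$ from the set $(T/2)\mathbb Z$. Hence $W(c+s)\ge W(c-s)$ and $R_c\ge0$. So $R(T/4,E)$ is at least the mean value $S'$.

For the first term, variation of constants gives

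$$R_E=\int_{c-\ell}^{c+\ell}G(c+\ell,s)\;6xx_E\;G(s,c-\ell)\,ds .$$

The range of integration lies in $(-T/2,T/2)$, and $xx_E$ is even. It is therefore enough to show that $x_E>0$ on $(0,T/2)$.

Differentiating the energy gives $\dot x\dot x_E-\ddot xx_E=1$. Hence $x_E/\dot x$ increases on $[0,T/4)$ and on $(T/4,T/2]$, and $x_E=-1/\ddot x>0$ at $T/4$. The ratio is $0$ at time $0$. It equals $-T_E/2<0$ at $T/2$, as follows by differentiating $x(T/2)=0$. It therefore has the sign of $\dot x$ on both open intervals, and $x_E>0$. ∎

For $0<\beta<\pi$ and a target action $I_*\in(0,I_s)$, define

$$\boxed{\;g_-(I_*)=\max_{0\le I\le I_*}\frac{\Gamma I-P(I)}{S(I)},\qquad g_+(I_*)=\frac{\Gamma}{S'(I_*)}\;}\tag{17}$$

with the quotient at $I=0$ understood as a limit. By Lemma 2 and Eq. (15), $S'>0$ and $g_+$ decreases strictly from

$$g_{th}=\frac{\Gamma}{\sin\beta}\qquad\text{to}\qquad g_\infty=\frac{\sqrt2\,\Gamma}{\sinh(\sqrt2\beta)}.$$

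The value $g_{th}$ is Eq. (1) with $\omega=\omega_0$.

The inequality $g<g_+(I_*)$ is equivalent to $D'>0$ on $[0,I_*]$, which implies $d>0$ there. The inequality $g>g_-(I_*)$ is equivalent to $d<p$ on $[0,I_*]$. So $g_-<g<g_+$ holds exactly when

$$D'>0\quad\text{and}\quad|d|<p\qquad\text{on }[0,I_*].\tag{18}$$

When $0<d_0<p_0$, put $\Delta_c=(p_0^2-d_0^2)^{1/2}$. The interval $|\Delta|<\Delta_c$ is the linear parametric instability tongue.

**Theorem 2.** *Let $0<\beta<\pi$ and $0<I_*<I_s$.*

*(i) Suppose $g_-(I_*)<g<g_+(I_*)$. Let $\zeta=m\epsilon^2$ and start the drive in the tongue, $|\Delta_0|<\Delta_c$. Let $Q\subset\mathbb C$ be any compact set that avoids one exceptional curve through the origin, identified in the proof. There are $N_1,C,m_0$, and for each $m\in(0,m_0)$ an $\epsilon_0$, with the following property. If $\epsilon<\epsilon_0$, every solution of Eq. (2) with $[x(0)-i\dot x(0)]/\sqrt{2\epsilon}\in Q$ satisfies*

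$$\left|\frac I{I_r}-1\right|\le C\left(\frac\epsilon{I_r}\right)^{3/4},\qquad\left|\phi-\arcsin\frac{D(I_r)}{P(I_r)}\right|\le C\left(\frac\epsilon{I_r}\right)^{1/4}\tag{19}$$

*throughout the sweep $N_1\epsilon\le I_r\le I_*$, with $\phi$ taken modulo $2\pi$.*

*(ii) If $g<g_-(I_*)$, there is an $I_0\in(0,I_*)$ such that, for small $\epsilon$, no solution starting below $I_0-C\epsilon$ can exceed $I_0+C\epsilon$ while it stays in the resonance zone.*

*(iii) If $g>g_+(I_*)$, then $D'<0$ on an interval ending at $I_*$. Wherever an eye exists in this interval, it is repelling in the sense of Eq. (12). If $g>g_{th}$, this holds at every action in the well.*

*Parts (ii) and (iii) hold for all chirp rates $\zeta=O(\epsilon)$.*

*Proof.* Part (iii) follows from Lemma 2 and Theorem 1. In case (ii) there is an $I_0\in(0,I_*)$ with $D(I_0)>P(I_0)$. Equation (4) then gives $\dot I<0$ at $I_0$ for every phase. The change of variables and the first delay interval shift $I$ by only $O(\epsilon)$.

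For (i), first freeze $\Delta=\Delta_0$ in Eq. (6). The origin $z=0$ has eigenvalues $\frac12[-d_0\pm(p_0^2-\Delta_0^2)^{1/2}]$ and is a saddle. Its stable manifold is the exceptional curve. The only other equilibria are a pair $\pm z_*$ with

$$N=\tfrac23(\Delta+\Delta_c),\qquad\phi=\arcsin(d_0/p_0).\tag{20}$$

Their Jacobian has trace $-d_0<0$ and determinant $\frac32N\Delta_c>0$. They are therefore sinks for every $\Delta>-\Delta_c$.

The function $\mathcal H_0=\Delta N-\frac34N^2+p_0N\cos\phi$ tends to $-\infty$ as $N\to\infty$. Its derivative along the frozen flow is $-d_0N(\Delta-\frac32N+p_0\cos\phi)$, which is positive for large $N$. So forward orbits are bounded. Negative divergence excludes cycles and homoclinic loops. By the Poincaré–Bendixson theorem, every point of $Q$ is attracted to $z_*$ or $-z_*$.

Now let $\Delta$ drift up to $\Delta_1=g\cos\beta+\frac32N_1$. We use Tikhonov's theorem [13]: if a branch of equilibria is exponentially stable on a compact parameter interval, solutions starting in a compact subset of its initial basin converge to it at every later parameter value as the drift rate tends to zero. Hence, for small $m$, the solutions of Eq. (6) starting in $Q$ are as close as we wish to Eq. (20) at $\Delta_1$.

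Fix such an $m$. The interval of $\tau_1$ is finite, and $N$ stays bounded and bounded away from zero on it. By Lemma 1 and Gronwall's inequality, the solution of Eq. (2) follows that of Eq. (6) with error $O(\epsilon)$ in $(\ln N,\phi)$. The first delay interval contributes only another $O(\epsilon)$.

When $I_r=\epsilon N_1$ we have $\Delta=\Delta_1+O(\epsilon)$. At that moment $N-N_1$ is close to $\frac23(g\cos\beta+\Delta_c)$, so $\rho=O(N_1^{-1/2})$. The phase is arbitrarily close to the center of the eye. Choosing first $N_1$ large, then $m$ small, then $\epsilon$ small, we obtain $j=O(1/N_1)$, hence $J\le\epsilon$, with $\delta=N_1^{-1/2}$ small.

From then on $\sigma=O(m\delta^2)$. By Eq. (18), we may apply Eq. (11) with $\mathcal Y=[0,I_*]\times[0,\sigma_0]$ for a small $\sigma_0$. It gives $J\le C\epsilon$, that is, $j\le C\delta$, until $I_r=I_*$. The distance of $(\phi,\rho)$ from the center is therefore $O(\delta^{1/2})$. This is Eq. (19), since undoing the change of variables in Lemma 1 adds smaller errors. ∎

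The proof of (i) uses only Eq. (18). It therefore applies to any delay for which Eq. (18) holds.

## III. Explicit results

### A. Largest amplitude, optimal feedback and weakest drive

Let $0<\beta<\pi$. The lower edge $g_-$ is continuous and nondecreasing, and the upper edge $g_+$ is continuous and strictly decreasing. At zero amplitude,

$$g_-(0)=\frac{\Gamma-\eta/2}{\sin\beta}<g_+(0).$$

At the separatrix $P$ vanishes, so strict convexity of $S$ gives

$$g_-(I_s^-)\ge\frac{\Gamma I_s}{S(I_s^-)}>\frac{\Gamma}{S'(I_s^-)}=g_+(I_s^-).$$

The edges therefore meet at exactly one action $I_{\max}\in(0,I_s)$. A suitable feedback reaches any target below $I_{\max}$ stably, and no feedback does so for a target above it. As $I_*\uparrow I_{\max}$, the window shrinks to the single optimal strength

$$g_{\rm opt}=\frac{\Gamma}{S'(I_{\max})},\qquad g_\infty<g_{\rm opt}<g_{th}.\tag{21}$$

No other delay makes the lock stable all the way to the separatrix. Indeed, $D'>0$ throughout the well forces $D(I_s^-)>0=P(I_s^-)$, which violates Eq. (18).

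Equation (17) also gives the weakest sufficient drive. Write $P=\eta P_1$. The window for $I_*$ is nonempty exactly when

$$\eta>\eta_{\min}=\max_{0\le I\le I_*}\frac{\Gamma I-g_+(I_*)S(I)}{P_1(I)} .$$

Without feedback the requirement is $\eta>\eta_0=\max_{0\le I\le I_*}\Gamma I/P_1$. Since $S\ge I\sin\beta$,

$$\frac{\eta_{\min}}{\eta_0}\le1-\frac{\sin\beta}{S'(I_*)}<1-\frac{\sqrt2\sin\beta}{\sinh(\sqrt2\beta)}\le\frac{\beta^2}{2}.\tag{22}$$

The last step uses $\sin u/u\ge1-u^2/6$ and $u/\sinh u\ge1-u^2/6$. A short delay thus lowers the required drive to less than a fraction $(\omega_0\bar\beta)^2/2$ of its value without feedback, for every target amplitude.

### B. Comparison with the earlier threshold

In the original units, the window at zero amplitude is

$$k_{th}-\frac{h\omega_0^2}{2\sin(\omega_0\bar\beta)}<k<k_{th}.\tag{23}$$

The higher harmonics of $X$ are $O(I^{3/2})$, so $S=(I/\Omega)\sin(\beta\Omega)+O(I^3)$. For a small physical amplitude $A$, the upper edge is therefore

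$$k_+=k_{th}\left[1-\frac{3\alpha A^2}{4\omega_0^2}(1-\beta\cot\beta)+O(A^4)\right].$$

The total decrease across the well can be large. For a quarter-period delay, $\beta=\pi/2$, it ends at $g_\infty\approx0.31\,g_{th}$.

The disagreement with Ref. [7] comes from a sign. That work requires a positive Jacobian trace for stability, whereas a negative trace is needed. The trace at the locked state of Eq. (6) is $-d_0$, which is positive for $k>k_{th}$.

The failure above $k_{th}$ is also global in that slow flow. The flow multiplies areas in the $z$ plane by $e^{|d_0|\tau_1}$, while the disc $N\le C(1+\tau_1)$ grows only linearly in area. The initial points whose solutions follow the chirp forever therefore form a set of zero area.

Growth above $k_{th}$ does occur, but it does not need the drive. If $\eta=0$, Lemma 1 requires no resonance zone. For $g>g_{th}$ it gives

$$\frac{d\ln I}{d\tau}\ge\epsilon(g\sin\beta-\Gamma)-C\epsilon^2>0 ,$$

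while for $g<g_{th}$ small oscillations decay. So $k_{th}$ is the threshold of self-excitation. This is consistent with the exponential fits and the $h$-independent onset reported in Ref. [7].

For the values $\gamma=h=0.002$, $\omega_0=0.5$ and $\bar\beta=0.1$ used there, Eq. (23) reads approximately $0.015<k<0.020$. That work also reports some growth near $k\approx0.015$, below its own threshold. Its chirp has $\zeta/h^2=10$, which is not slow in the sense of Theorem 2(i), so we do not claim to explain those particular runs.

## IV. Conclusions

Delayed feedback affects parametric autoresonance through two different quantities. The net loss $D$ decides whether a phase lock exists, and its slope $D'$ decides whether the lock attracts. For delays shorter than half the linear period, the action supplied by the feedback is strictly convex in $I$. This gives the window of Eq. (17), which lies below the previously proposed threshold and closes at a unique amplitude. Inside the window, we proved capture and locked growth for the delay equation from amplitudes of order $\sqrt\epsilon$ to amplitudes of order one.

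The results are asymptotic in $\epsilon$ at fixed delay, and we have not evaluated the error constants. Capture was proved for slow sweeps starting inside the instability tongue. The upper edge is a stability boundary: a fast sweep can cross it according to Eq. (13), and a solution extremely close to the center of the eye may linger beyond it, as in delayed loss of stability [14]. The effect of noise on such solutions, and capture from outside the tongue, remain to be studied for the delay equation.
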